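# The $T\ln t$ law for the relaxation of the two-dimensional diluted antiferromagnet in a field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the site-diluted Ising antiferromagnet on the square lattice after a field is applied to the ordered state. For every dilution and every field below saturation we prove that the order parameter decays as $\exp[-\Theta((T\ln t)^2)]$, with constants independent of the temperature for $0<T\le T_0$. This establishes $T\ln t$ as the variable governing the decay and fixes the asymptotic barrier exponent at $1/2$. The main step is a proof that boundary effects decay exponentially, uniformly down to $T=0$, where the ground states are degenerate.

## I. Introduction

Slow relaxation in random magnets is commonly explained by the activated reversal of domains, so that time enters through the barrier height $T\ln t$. Here we prove such a law for the diluted antiferromagnet in a field (DAFF),

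$$H=\sum_{\langle x,y\rangle}\epsilon_x\epsilon_y\sigma_x\sigma_y-B\sum_x\epsilon_x\sigma_x ,\qquad x\in\mathbb Z^2,\quad\sigma_x=\pm1 .$$

The $\epsilon_x\in\{0,1\}$ are independent with mean $p$, and $\mathbb P,\mathbb E$ refer to this disorder. We start continuous-time heat-bath dynamics from a Néel state. The order parameter $M_s(t)$ is the averaged staggered magnetisation per spin.

The DAFF is expected to behave like a random-field magnet [2], and hence to be disordered in two dimensions [3]. Nowak, Esser and Usadel [1] combined simulations with a scaling ansatz for its domains. Their late-time form is

$$-\ln M_s(t)\simeq v_0^{-1}\,[(T/E_b)\ln(t/\tau)]^{1/d_b},\tag{1}$$

with a fitted barrier exponent $d_b=0.25$. We prove the following.

**Theorem 1.** *Let $0<p<1$ and $0<B<4$. There are $T_0,c,C>0$, depending only on $p$ and $B$, such that for all $0<T\le T_0$ and $t\ge1$*

$$c\,e^{-C(T\ln t)^2}\le M_s(t)\le C\,e^{-c(T\ln t)^2}.$$

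**Theorem 2.** *For $0\le T\le T_0$, the averaged influence of the boundary of a box of radius $r$ on its central spin is at most $Ce^{-cr}$. In particular the Gibbs state is almost surely unique for $0<T\le T_0$.*

At $T=0$ the Gibbs measure means the uniform measure on ground states.

For the planar random-field Ising model, uniqueness is due to Aizenman and Wehr [4]. Exponential decay for Gaussian fields is due to Ding and Xia [5] and to Aizenman, Harel and Peled [6]. Uniqueness for the diluted hard-core model was shown in [7]. These arguments use a monotone dependence on the disorder, which the DAFF lacks because a vacancy removes bonds as well as a field.

A decay $\exp[-k(\ln t)^2]$ of autocorrelations at fixed temperature is known for dilute ferromagnets, and more generally under mixing hypotheses [8–10]. Random-field dynamics under such hypotheses is treated in [11]. Theorem 1 assumes no mixing property, concerns the ordered initial state, and is uniform in $T$.

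We follow the overall plan of [5,6], which applies the roughness theorem of [13] to disagreement percolation. The new ingredients are a way of filling vacancies that freezes a chosen spin, free-energy inequalities that contain no factor $1/T$, and an argument that passes from ground-state energies to ground-state entropies.

## II. Ground state properties

Put $\beta=1/T\ge1$, and let $\eta_x=1$ on even sites and $-1$ on odd sites. In the variables $s_x=\eta_x\sigma_x$ the model is a ferromagnet with fields $B\eta_x\epsilon_x$, so FKG monotonicity holds. Vacant sites carry free dummy spins. Averages are invariant under even translations, under quarter turns about a site, and under odd translations combined with $s\to-s$.

Write $\Lambda_r(x)$ for the box of radius $r$ about $x$, and $\Lambda_r=\Lambda_r(0)$. Write $\mu_V^\xi$ and $Z_V^\xi$ for the Gibbs measure and partition function in $V$ with boundary condition $\xi$. Paths are nearest-neighbour paths. Constants $c,C$ depend only on $p,B$ and may change from line to line. The symbol $o(1)$ refers to $\beta\to\infty$ at fixed length scales, uniformly in the environment.

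### Two replicas

We use the disagreement representation of [6,12]. Draw $(s,s')$ from $\mu_V^\xi\otimes\mu_V^{\xi'}$. Mark each occupied bond touching $V$ independently with probability $1-e^{-4\beta}$. A marked bond $xy$ is *open* if $s_x=s_y=-s'_x=-s'_y$, and it is *positive* if moreover $s_x=+$.

Given $s+s'$, the variables $(s-s')/2$ form a zero-field Ising model with coupling $2\beta$ on the set $\{s\ne s'\}$. The open bonds are its Fortuin–Kasteleyn (FK) bonds. Exchanging $s$ and $s'$ on an open cluster therefore preserves weights.

Let $P_V$ be this law for $\xi=+$, $\xi'=-$. Let $D_V$ be the set of sites of $V$ joined to $V^c$ by open paths. The exchange gives

$$d_x^V:=\mu_V^+(s_x=+)-\mu_V^-(s_x=+)=P_V(x\in D_V).$$

Put $w_x^V=-\ln(1-d_x^V)$. For an annulus $A=\Lambda\setminus\Lambda'$, let $Z^{ab}$ have outer sign $a$ and inner sign $b$. Exchanging the clusters attached to $\Lambda'$ gives

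$$e^{-\mathcal T_A}:=\frac{Z^{+-}Z^{-+}}{Z^{++}Z^{--}}=P_A(\text{no open path crosses }A).$$

We shall use five facts.

**(F1)** Let $W\subset V$. Given everything outside $W$, the positive open bonds touching $W$ are dominated by those under $P_W$, and so are the negative ones. This follows from monotonicity. Separated sets $W$ give independent bounds. In particular $w^V_x\le w^W_x$.

**(F2)** Put $G_\Lambda=\ln(Z_\Lambda^+/Z_\Lambda^-)$. If the environment is fixed on $A$ and its neighbours, then $G_\Lambda$ stays in a fixed interval of length $\mathcal T_A$. Indeed, $e^{G_\Lambda}$ is an average of $Z_A^{+,\xi}/Z_A^{-,\xi}$ over inner configurations $\xi$, and this ratio increases with $\xi$.

**(F3)** The set $D_A$ increases with $s$, $-s'$ and the marks. By FKG, for any decreasing event $\mathcal A$ and fixed set $\Gamma\subset A$,
$$P_A(\mathcal A,\ \Gamma\cap D_A=\emptyset)\ge P_A(\mathcal A)\exp\Big(-\sum_{x\in\Gamma}w_x^A\Big).$$

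**(F4)** Suppose every path in a set $D$ that crosses an annulus contains at least $n$ sites of a given type. Then $D$ contains $n$ disjoint sets of such sites, each meeting all these paths. To see this, group the sites by the least number of sites of that type on a $D$-path from the inner boundary.

**(F5)** Suppose any $k$ blocks of a grid, at mutual distances of at least $C_0$ grid units, are all bad with probability at most $q^k$. If $q\le q_0(C_0)$, a given block lies in a connected set of $m$ blocks, at least half of them bad, with probability at most $e^{-m}$. This is the usual counting of lattice animals.

### Freezing a spin by filling vacancies

Describe a configuration by its set $S$ of occupied sites with $s=+$. Up to a constant, half its energy is
$$E(S)=\#\{\text{occupied bonds with exactly one end in }S\}-B\sum_{x\in S}\eta_x .$$
For even $z$, let $k_z(S)$ count the occupied neighbours of $z$ outside $S$. For a finite set $X$ of even vacancies define
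$$E_X(S)=E(S)-\sum_{y\in X}\big(B-k_y(S)\big)_+ .$$
This function is submodular, and each subtracted term increases with $S$.

Fix a large $R$, and let $Y_x$ be the set of even vacancies in $\Lambda_R(x)$. Let $S_x$ be the smallest minimiser of $E_{Y_x}$ among sets of occupied sites in $\Lambda_R(x)$. Put $X_x=\{y\in Y_x:k_y(S_x)<B\}$.

For a set of points $\mathcal P$, let $\epsilon^{\mathcal P}$ be obtained from $\epsilon$ by filling $\bigcup_{x\in\mathcal P}X_x$. Two points are *linked* if their boxes of radius $R+1$ meet.

**Lemma 1.** *Let $\mathcal Q$ be a union of linked components of $\mathcal P$ with $\Lambda_{R+1}(x)\subset V$ for all $x\in\mathcal Q$. In the environment $\epsilon^{\mathcal P}$, every ground state in $V$, for any boundary condition, has $s=+$ on $S_x\cup X_x$ for all $x\in\mathcal Q$.*

*Proof.* The other components do not affect these boxes, so we absorb them into $\epsilon$. Let $S$ and $X$ be the unions of $S_x$ and $X_x$ over $\mathcal Q$. Write a configuration as $S'\cup X'$, where $X'\subset X$ and $S'$ consists of the remaining plus sites, including those on the boundary.

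A filled site $y$ adds $k_y(S')-B$ to $E(S')$ if $y\in X'$, and a nonnegative amount otherwise. So the configuration has energy at least $E_X(S')$, whereas $S'\cup S\cup X$ has energy exactly $E_X(S'\cup S)$. Whenever $S_x\not\subset S''$,
$$E_X(S''\cup S_x)-E_X(S'')\le E_X(S_x)-E_X(S_x\cap S'')\le E_{Y_x}(S_x)-E_{Y_x}(S_x\cap S'')<0 .$$
The middle inequality holds because the terms with $y\in Y_x\setminus X_x$ vanish on subsets of $S_x$, while those with $y\in X\setminus X_x$ can only lower the difference.

Adding the $S_x$ one at a time shows that a ground state has $S\subset S'$. Then $k_y(S')<B$ for all $y\in X$, which forces $X'=X$. ∎

Put $m=\lceil\ln^2R\rceil$. Call $x$ *regular* if any $m$ consecutive odd sites in a row of $\Lambda_R(x)$ include a vacancy. Filling even sites does not change this property.

**Lemma 2.** *For large $R$, every occupied regular site $x$ belongs to $S_x$.*

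*Proof.* Take $r\le R-2$. Distribute the field of each odd site equally among its four neighbours. Under changes of $S$ inside $\Lambda_r(x)$, the function $E_{Y_x}$ then equals a constant plus the sum of $e_z$ over even $z\in\Lambda_{r+1}(x)$, where
$$e_z=-\frac{Bk_z}4+\begin{cases}k_z,& z\in S,\\ B+\#\{\text{neighbours in }S\},& z\text{ occupied},\ z\notin S,\\ \min(k_z,B),& z\text{ vacant}.\end{cases}$$
Call an occupied site outside $S$ a *hole*. We have $0\le e_z\le8$, and $e_z=0$ unless $z$ or a neighbour is a hole. Moreover $e_z\ge c_0=\min(B/4,1-B/4)$ if $1\le k_z\le3$, or if $z$ is a hole with $k_z=0$.

Take $S=S_x$, and let $h(r)$ count the holes in $\Lambda_r(x)$. Comparison with the configuration that has no holes in $\Lambda_r(x)$ gives
$$\sum_{z\in\Lambda_{r+1}(x)}e_z\le32\,[h(r+2)-h(r)].$$

Each hole in $\Lambda_{r-2m}(x)$ lies within distance $2m$ of a site with $e_z\ge c_0$. For an odd hole, walk along its row to the first odd site that is not a hole; the preceding even site has $1\le k_z\le3$. An even hole either has $k_z=0$ or is adjacent to an odd hole.

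Thus $h(r-2m)\le Cm^2[h(r+2)-h(r)]$, and so $h(r+2)\ge(1+c/m^2)\,h(r-2m)$. If $x$ were a hole, iteration would give $h(R)\ge e^{cR/m^3}>(2R+1)^2$, which is impossible. ∎

A block of side $R$ contains an irregular site with probability at most $CR^4p^m$, which tends to zero. We fix $R$ so large that Lemma 2 and (F5) apply. There is then $c_1>0$ such that, for large $L$, with probability at least $1-e^{-cL}$,

$$\text{every connected set of } n\ge L \text{ sites in }\Lambda_{40L}\text{ contains at least } c_1n \text{ regular sites.}\tag{2}$$

Write $\hat w_x$ for $w_x$ times the indicator that $x$ is regular.

Let $\epsilon_0=\epsilon^{\mathcal P}$ and $\epsilon_1=\epsilon^{\mathcal P'}$ with $\mathcal P\subset\mathcal P'$. Suppose Lemma 1 freezes, in $\epsilon_1$, the newly filled set $X$ and a further set $F$. Then

$$Z_V^\xi(\epsilon_1)=(1+o(1))\,(e^{\beta B}/2)^{|X|}\,Z_V^\xi(\epsilon_0)\,\mu^\xi_{V,\epsilon_0}(f\,1_{s_F=+}),\qquad f=\exp\Big(\beta\sum_{y\in X}\sum_{z\sim y}\epsilon_zs_z\Big).\tag{3}$$

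The function $f$ is increasing. Take $\mathcal P'=\mathcal P\cup\{x\}$. If $x$ is regular and occupied in $\epsilon_0$, it is frozen in $\epsilon_1$, and we take $F=\{x\}$. Otherwise $\hat w_x=0$ and we take $F=\emptyset$. Since $\mu^-(s_x=+)/\mu^+(s_x=+)\le1-d_x$, monotonicity gives

$$G_V(\epsilon^{\mathcal P\cup\{x\}})-G_V(\epsilon^{\mathcal P})\ge\hat w_x^V(\epsilon^{\mathcal P})-o(1),\tag{4}$$

provided the boxes of the component of $x$ lie in $V$. This replaces monotonicity in a random field.

**Lemma 3.** *Let sites belong to $\mathcal P$ independently, with probabilities at most $K/\ell$. If $0\le F\le1$ depends on the environment in $\Lambda_{37\ell}$ and $\ell\ge\ell_0(K)$, then $\mathbb EF(\epsilon^{\mathcal P})\le C_K[\mathbb EF(\epsilon)]^{1/2}$.*

*Proof.* Only points in $\Lambda_{38\ell}$ matter. Given $\mathcal P$, the density $\rho_{\mathcal P}$ of the law of $\epsilon^{\mathcal P}$ with respect to $\mathbb P$ factorises over components. A component of $k$ points contributes a factor of mean one, bounded by $C^k$.

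Let $\mathcal P'$ be an independent copy. Then $\mathbb E\rho_{\mathcal P}\rho_{\mathcal P'}\le C^n$, where $n$ counts the non-isolated points of the disjoint union of $\mathcal P$ and $\mathcal P'$. Summing over families of linked sets of at least two points bounds the average of $C^n$ by
$$\exp\Big[C\ell^2\sum_{k\ge2}(CK/\ell)^k\Big]\le e^{CK^2}.$$
So the averaged density has bounded second moment, and Cauchy–Schwarz applies. ∎

### Disagreement paths are rough

The next dichotomy is modelled on [5]. Put $W=\Lambda_{8\ell}$, $\Lambda=\Lambda_{36\ell}$ and $A=\Lambda\setminus\Lambda_{12\ell}$. A *circuit* means a circuit of $D_\Lambda$ in $W\setminus\Lambda_{2\ell}$ surrounding $\Lambda_{2\ell}$.

**Lemma 4.** *There is $\delta>0$ such that, at $T=0$ and for every large even $\ell$, either (a) $\mathbb EP_\Lambda(\text{no circuit})\ge\delta$, or (b) $\mathbb EP_A(\text{no open crossing})\ge\delta$.*

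*Proof.* Suppose the probability in (a) is below a constant $\delta_1$, chosen later. The same then holds for large $\beta$.

Tile the lattice by cells $Q_i=\ell i+[0,\ell)^2$. Give the sites independent Poisson clocks of rate $1/\ell$, and the cells independent times $\tau_i$, uniform on $[0,K]$. Let $\mathcal P$ contain the sites that ring before the time of their cell. In the environment $\epsilon^{\mathcal P}$, let $\theta$ be the larger of $1$ and a median of $\mathcal T_A$, and put
$$J_i=\ell^{-1}\sum_{x\in Q_i}\min(\hat w_x^{W+\ell i},\theta).$$
The $J_i$ are identically distributed. Write $\epsilon(\tau)$ and $J(\tau)$ for the environment and for $J_0$ when $\tau_0$ is set to $\tau$. Except with probability $O_K(1/\ell)$, all components meeting $Q_0$ have at most two points, even for $\tau_0=K$. Then (3) and (4) apply in both $W$ and $\Lambda$.

i) *Circuits limit the response.* Take $\epsilon_0=\epsilon(0)$, $\epsilon_1=\epsilon(K)$ and $F=\emptyset$ in (3). The function $f$ is supported in $\Lambda_{2\ell-1}$. Let $\mathcal C^\pm$ be the event that no path of $\mp$ spins joins the inner boundary of $W$ to $\Lambda_{2\ell}$. Exploring such paths from outside and using monotonicity gives, in $\epsilon_0$,
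$$\mu^+_\Lambda(f)\ge\mu_\Lambda^+(\mathcal C^+)\,\mu_W^+(f),\qquad \mu_\Lambda^-(f1_{\mathcal C^-})\le\mu_W^-(f).$$
Also $\mu_\Lambda^-(f1_{\mathcal C^-})/\mu_\Lambda^-(f)=\mu^-_{\Lambda,\epsilon_1}(\mathcal C^-)+o(1)$.

A circuit implies $\mathcal C^+$ for $s$ and $\mathcal C^-$ for $s'$. If circuits have probability at least $3/4$ in both environments, (3) and (F2) therefore give
$$G_W(\epsilon_1)-G_W(\epsilon_0)\le G_\Lambda(\epsilon_1)-G_\Lambda(\epsilon_0)+2\ln\tfrac43+o(1)\le\mathcal T_A+1 .$$
By Lemma 3 and Markov's inequality, the condition on circuits fails with probability at most $8C_K\delta_1^{1/2}$.

ii) *$J_0$ is usually small.* Let $I(\tau)$ increase by $\min(\hat w_x^W,\theta)$, evaluated just before the ring, whenever a site $x\in Q_0$ rings. By (4), $I(K)$ is at most $G_W(\epsilon_1)-G_W(\epsilon_0)$ plus $o(1)$ per ring.

The variable $I(K)$ is independent of $\mathcal T_A$, since they involve disjoint cells. Moreover $\mathcal T_A\le\theta$ with probability at least $1/2$. By i),
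$$\mathrm{Prob}(I(K)>3\theta)\le16C_K\delta_1^{1/2}+O_K(1/\ell)+o(1).$$
The compensator of $I$ is $\int J(\tau)\,d\tau$. Stopped when it first exceeds $3\theta$, the process $I$ is at most $4\theta$. Since $\tau_0$ is uniform, for any $\gamma>0$,

$$\mathrm{Prob}(J_0\ge\gamma\theta)\le\frac4{\gamma K}+16C_K\delta_1^{1/2}+O_K(1/\ell)+o(1).\tag{5}$$

iii) *The median is small.* By (2) and (F4), except with probability $e^{-c\ell}$, the annulus $\Lambda_{25\ell}\setminus\Lambda_{23\ell}$ contains at least $c_1\ell$ disjoint separating sets of regular sites. It meets at most $n_0=60^2$ cells, and $W+\ell i\subset A$ for these. Apply (F3) and (F1) to each separating set and average. This gives
$$\min(\mathcal T_A,\theta)\le c_1^{-1}\sum_iJ_i ,$$
with the sum over these cells.

Take $\gamma=c_1/n_0$ in (5). Choose $K$ large, then $\delta_1$ small, then $\ell$ and finally $\beta$ large. A union bound gives $\mathrm{Prob}(\mathcal T_A\ge\theta)<1/2$. So $\theta$ is not a median, and $\theta=1$.

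Thus $e^{-\mathcal T_A}$ has mean at least $1/(2e)$ in $\epsilon^{\mathcal P}$. By Lemma 3 its mean in $\epsilon$ is at least $(2eC_K)^{-2}$. Letting $\beta\to\infty$ gives (b). ∎

We use the following form of the Aizenman–Burchard theorem [13, Theorem 1.3]. Consider random families of lattice paths in $\Lambda_{2n}$. Call rectangles well separated if each is at least its own diameter away from the others. Suppose that, for some fixed aspect ratio, any $k$ well separated rectangles of length at least one are all traversed lengthwise with probability at most $C\rho^k$, where $\rho<1$ and the bound is uniform in $n$. Then there is $a>1$ such that, with probability tending to one, every path of diameter at least $n$ has at least $n^a$ sites.

We check the hypothesis for the paths of $D_{\Lambda_{3n}}\cap\Lambda_{2n}$ at $T=0$, under the averaged law, with aspect ratio $1000$. Take a rectangle of large length $\lambda$ and any orientation, and an even $\ell\in[\lambda/1000,\lambda/500]$.

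In case (b) of Lemma 4, a traversal crosses an even translate of $A$ about the centre. By (F1) this has probability at most $1-\delta$.

In case (a), a traversal crosses the central $12\ell\times\ell$ rectangle lengthwise. Choose an even site within distance one of a point $4\ell$ to the side of its centre. Crossings of this rectangle and of its three quarter turns about that site would contain a circuit. By symmetry and (F1), the traversal has probability at most $1-\delta/4$.

Both bounds use only a box of radius $50\ell$ about the centre, so by (F1) they multiply over well separated rectangles. A rectangle of bounded length is blocked by a ball of vacancies of fixed radius, and a fixed fraction of these balls can be chosen disjoint. The hypothesis follows.

Now put $A_L=\Lambda_{5L}\setminus\Lambda_L$ and $\mathcal M_L=\Lambda_{4L}\setminus\Lambda_{2L}$. Abbreviate $\mathcal T_L=\mathcal T_{A_L}$ and $\hat w_x(L)=\hat w_x^{\Lambda_L(x)}$. Let $\omega_L$ denote a quantity bounded by $Ce^{-L^c}$.

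**Lemma 5.** *There is $\alpha>0$ such that, for large $L$ and $\beta\ge\beta_0(L)$, except with $\mathbb P$-probability $\omega_L$,*

$$\mathcal T_L\le\omega_L+L^{-1-\alpha}\sum_{x\in\mathcal M_L}\hat w_x(L).\tag{6}$$

*Proof.* First take $T=0$, and use blocks $\Lambda_n(z)$ with $n=\lfloor\sqrt L\rfloor$ and $z\in2n\mathbb Z^2$. Call a block meeting $\mathcal M_L$ bad if $D_{A_L}\cap\Lambda_{2n}(z)$ contains a path of diameter at least $n$ with fewer than $n^a$ sites. By (F1) and the theorem just quoted, (F5) applies.

Hence, for some $\alpha>0$, all paths of $D_{A_L}$ crossing $\mathcal M_L$ have at least $L^{1+3\alpha}$ sites, except with averaged probability $e^{-c\sqrt L}$. By continuity this holds for large $\beta$, with twice that probability.

Use Markov's inequality and (2). For all environments outside a set of probability $\omega_L$, there is an event $\mathcal L$ with $P_{A_L}(\mathcal L)\ge1-\omega_L$ on which every such path has at least $n'=c_1L^{1+3\alpha}$ regular sites.

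For $\Gamma\subset\mathcal M_L$, let $\mathcal A_\Gamma$ be the decreasing event that $\Gamma$ meets all these paths. By (F3),
$$e^{-\mathcal T_L}\ge P_{A_L}(\mathcal A_\Gamma)\exp\Big(-\sum_{x\in\Gamma} w_x\Big),\qquad w_x=w_x^{A_L}.$$
Multiply by $q^{|\Gamma|}$, where $q=e^{-L^\alpha}$, and sum over $\Gamma$. On $\mathcal L$, keep only the cheapest of the disjoint sets supplied by (F4). This gives
$$(1+q)^{|\mathcal M_L|}e^{-\mathcal T_L}\ge E_{A_L}\Big[1_{\mathcal L}\exp\Big(-\frac1{n'}\sum_{x\in D_{A_L}\cap\mathcal M_L,\ \text{regular}}(w_x+L^\alpha)\Big)\Big].$$
Apply Jensen's inequality conditionally on $\mathcal L$. Since $P_{A_L}(x\in D_{A_L})\le\min(1,w_x)$ and $\hat w_x\le\hat w_x(L)$, we obtain (6). ∎

### From energies to entropies

**Lemma 6.** *For every $b\ge1$ there is $k$ with the following property. Let $L$ be large, $\beta\ge\beta_0(L)$ and $\theta\ge1$. If $\mathbb P(\hat w_x(L)>\theta)\le L^{-2b-3}$ for all $x$, then $\mathbb P(\hat w_x(6^kL)>\theta L^{-b})\le L^{-b}$ for all $x$.*

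*Proof.* We first derive a bound of Aizenman–Wehr type. The functions $\phi_x=\rho_{\{x\}}-1$ are bounded and have mean zero, and $\phi_x$ depends only on $\Lambda_{R+1}(x)$. So $\Phi=\sum_{x\in\Lambda_{L/2}}\phi_x$ satisfies $\mathbb E|\Phi|\le CL$.

Condition on the environment outside $\Lambda_{L-1}$, which determines $\mathcal T_L$. By (4), the conditional mean of $G_{\Lambda_{5L}}\phi_x$ is at least that of $\hat w_x(6L)$, up to $o(1)$. By (F2), the conditional mean of $G_{\Lambda_{5L}}\Phi$ is at most $CL\mathcal T_L$. Therefore

$$\sum_{x\in\Lambda_{L/2}}\mathbb E[\hat w_x(6L);\,\mathcal T_L\le L\theta]\le CL\,\mathbb E[\mathcal T_L;\,\mathcal T_L\le L\theta]+o(1).\tag{7}$$

Let $u(L)$ be the sum of $\mathbb E\min(\hat w_x(L),\theta)$ over one even and one odd site, and put $q=L^{-2b-3}$. Except with probability $\omega_L+CL^2q$, inequality (6) holds and $\hat w_x(L)\le\theta$ throughout $\mathcal M_L$. In that case $\mathcal T_L\le L\theta$. Combining (6) and (7) gives
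$$u(6L)\le CL^{-\alpha}u(L)+C\theta(\omega_L+L^2q).$$

Since $\hat w_x(L)$ decreases with $L$, we may iterate with the same $q$. If $k\alpha\ge2b+1$, we get $u(6^kL)\le\theta L^{-2b}$ for large $L$. Markov's inequality finishes the proof. ∎

**Proposition 7.** *For every $\delta_*>0$ there are $L$ and $T_0>0$ such that $\mathbb EP_{A_L}(\text{open crossing})\le\delta_*$ for all $T\le T_0$.*

*Proof.* We apply Lemma 6 three times, with $b=70$, $30$ and $10$. This produces scales $L_1<L_2<L_3$ that are fixed multiples of $L$. Take $L$ large, and then $\beta$ large.

Put $N=L^3$, which exceeds the volume of all boxes involved. Let
$$\mathcal D=\{i+jB\ge0:\ i,j\in\mathbb Z,\ |j|\le N\},$$
with least positive element $\Delta_0$. We have $1-d_x=\mu^+(s_x=-)+\mu^-(s_x=+)$. Comparing each restricted partition function with its largest term gives

$$|w_x-2\beta\Delta|\le N\quad\text{for some }\Delta\in\mathcal D .\tag{8}$$

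Moreover,

$$\Delta\in\mathcal D\ \text{ and }\ \Delta<1/(2N)\quad\Longrightarrow\quad\Delta\le N\Delta_0 .\tag{9}$$

To see this, let $0<\Delta=i+jB$ and $\Delta_0=i_0+j_0B$. The integer $\Delta j_0-\Delta_0j$ has modulus less than one, so it vanishes. Also $j_0\neq0$, because $0<\Delta_0<1$.

i) We always have $w_x\le17\beta$. Lemma 6 gives $\hat w_x(L_1)\le17\beta L^{-70}$, except with probability $L^{-70}$. By (8) and (9), this implies $\hat w_x(L_1)\le\theta_2:=2\beta N\Delta_0+N$.

ii) Lemma 6 now gives $\hat w_x(L_2)\le\theta_2L^{-30}$, except with probability $L_1^{-30}$. For a regular site and large $\beta$, (8) then forces $\Delta=0$. Hence $\hat w_x(L_2)\le N$, a bound that no longer contains $\beta$.

iii) The third application gives $\hat w_x(L_3)\le L^{-7}$, except with probability $L^{-10}$. By (6), $\mathcal T_{L_3}\le L^{-5}$ except with probability $CL^{-8}$.

The crossing probability is $1-e^{-\mathcal T_{L_3}}$, so the claim follows. ∎

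*Proof of Theorem 2.* Use blocks $\Lambda_L(z)$ with $z\in2L\mathbb Z^2$, and call a block *crossed* if an open path crosses $A_L+z$. For small $\delta_*$, (F1) and Proposition 7 allow us to apply (F5). An open path from the centre of a box of radius $r$ to its boundary produces a connected set of at least $cr$ crossed blocks well inside the box. Thus

$$\mathbb E\,d_x^{\Lambda_r(x)}\le Ce^{-cr}.\tag{10}$$

Uniqueness follows by monotonicity. ∎

## III. Dynamics

Couple the processes $s^\pm(t)$ started from $s\equiv\pm$ monotonically. The symmetry under odd translations gives, for every $x$,

$$M_s(t)=\mathrm{Prob}\big(s_x^+(t)\ne s_x^-(t)\mid\epsilon_x=1\big).\tag{11}$$

This quantity is nonincreasing in $t$.

### Upper bound

Order the $N$ sites of $\Lambda_r$ lexicographically. Let $V_j$ consist of the first $j$ sites, and put $\mu_j=\mu^+_{V_j}$. Then $\mu_{j-1}$ is $\mu_j$ conditioned on one spin, so $\mu_{j-1}\le2e^{16\beta}\mu_j$. Growing the domain site by site and using a weak Poincaré inequality are ideas taken from [11].

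i) *Disagreement clusters have volume $O(r)$.* A cluster now means a component of $\{s\ne s'\}$ with respect to occupied bonds. Let $\mathcal S$ be the event that all clusters have at most $C_1r$ sites. Let $\pi_j$ and $\pi_j'$ be the probabilities of its complement under $\mu_{j-1}\otimes\mu_j$ and $\mu_j\otimes\mu_j$. We claim that, for a suitable $C_1$,

$$\mathbb E(\pi_j+\pi_j')\le Ce^{-cr}.\tag{12}$$

Call a block interior if $\Lambda_{5L}(z)\subset V_{j-1}$. An interior block is bad if it is crossed, or if $\Lambda_{5L}(z)$ touches an occupied bond between disagreeing sites that is not open.

Given $s+s'$, each FK bond is closed with conditional probability at most $2e^{-4\beta}$. Conditioning on one spin does not change the FK law. Together with (F1) and Proposition 7, this shows that $k$ separated interior blocks are all bad with averaged probability at most $2^k\max(2\delta_*,CL^2e^{-4\beta})^{k/2}$. After lowering $T_0$, (F5) applies.

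Every interior block met by a large cluster is bad, and at most $Cr$ blocks meeting $V_j$ are not interior. So a cluster of more than $C_1r$ sites meets a connected set of at least $r$ blocks, at least half of them bad. This proves (12).

ii) *Such clusters have barriers $O(\sqrt r)$.* A planar graph with $n$ vertices can be split into parts of size at most $2n/3$ by deleting at most $\sqrt{8n}$ vertices [14]. By recursion, any $n$ lattice sites can be ordered so that at most $C\sqrt n$ bonds join any initial segment to the rest.

On $\mathcal S$, change $s$ into $s'$ cluster by cluster, using such orders. Let the order depend only on the set $\{s\neq s'\}$. At each step, encode the pair as in [15], by exchanging $s$ and $s'$ on the sites already changed.

The exchange preserves $\{s\ne s'\}$, so the exchanged pair and the next site determine the original pair. It alters the product weight by a factor of at most $e^{C\beta\sqrt r}$. Flip rates are at least $e^{-16\beta}/2$. Cauchy–Schwarz along the path therefore gives, for every function $g$,

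$$(\mu_j\otimes\mu_j)\big[(g(s)-g(s'))^2;\mathcal S\big]\le\Xi\,\mathcal E(g),\qquad\Xi=e^{C_2\beta\sqrt r}.\tag{13}$$

Here $\mathcal E$ is the Dirichlet form in $V_j$. We take $C_2$ so large that $\Xi\ge\max(r,2e^{16\beta})$.

iii) *Releasing one spin.* Let $U_u$ be the semigroup in $V_j$, and let $0\le f\le1$. By (13),
$$\operatorname{Var}(U_uf)\le\Xi\,\mathcal E(U_uf)+\pi_j'.$$
The variance has derivative $-2\mathcal E(U_uf)$, so it is at most $e^{-2u/\Xi}+\pi_j'$. The spectral theorem gives $\mathcal E(U_{2u}f)\le\operatorname{Var}(U_uf)/u$.

Choose $u=\Xi^2$ and $g=U_{2u}f$. Split according to $\mathcal S$, and use the density bound for $\mu_{j-1}$ only on $\mathcal S$. Then
$$|\mu_{j-1}(g)-\mu_j(g)|\le\pi_j+\big(2e^{16\beta}\,\Xi\,\mathcal E(g)\big)^{1/2}\le\pi_j+e^{-\Xi}+\sqrt{\pi_j'}.$$
No power of $e^\beta$ multiplies the error terms.

Now start from $s\equiv+$, and during the $j$th time interval of length $2\Xi^2$ update only $V_j$. After $N$ intervals the total time is at most $e^{C_3\beta\sqrt r}$. Summing the last estimate and using (12), the final law is within mean total variation distance $Ce^{-cr}$ of $\mu_{\Lambda_r}^+$.

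The censoring inequality [16] states that omitting prescribed updates from a monotone dynamics, started at the maximal state, makes its law stochastically larger. So this law dominates that of $s^+$ at the same time. The same argument with reversed signs applies to $s^-$. With (10) and (11) we obtain
$$M_s(t)\le Ce^{-cr}\qquad\text{for }t\ge e^{C_3\beta\sqrt r}.$$
Taking $r=\lfloor(T\ln t/C_3)^2\rfloor$ proves the upper bound of Theorem 1. The case $r=0$ is trivial.

### Lower bound

As in [8], we use a rare isolated island. Some care is needed because the field acts on its surface.

Let $Q$ be an $n\times n$ square. Call its outermost layer the *ring*, the remainder $Q^\circ$, and its $4n$ outside neighbours the *rim*. With probability at least $e^{-Cn^2}$, $Q$ and the rim are occupied and all further neighbours are vacant.

Put $b=\min(1,B/3)$. Assign $b_e=b$ to bonds touching the rim, $b_e=(3B/4-b)/2$ to bonds within the ring, and $b_e=B/4$ to all other bonds. Summing the $b_e$ at each site shows that
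$$H=\text{const}+\sum_e\varphi_e+(B-3)_+\sum_{x\in\text{rim}}(1-\sigma_x)+O(1),\qquad \varphi_{xy}=1+\sigma_x\sigma_y-b_{xy}(\sigma_x+\sigma_y).$$
The $O(1)$ term comes from twelve sites at the corners.

All terms in the two sums are nonnegative. A bond of $Q$ has $\varphi_e=0$ if $s_x=s_y$, and $\varphi_e\ge c$ otherwise. If $s$ is constant on the ring, all rim terms can be made zero: continue the Néel pattern if $B\le3$, and set $\sigma=1$ on the rim if $B>3$.

Let $\hat Z_V^\pm$ be the partition function of the undiluted model, with energy $\sum\varphi_e$ over bonds touching $V$ and $b_e=B/4$. For $B<4$ and small $T$, the plus state of that model has $s_x=+$ with probability at least $1/2$ at every site [17]. Hence

$$\hat Z_V^+\le\hat Z^+_{V\cup\{x\}}\le2\hat Z_V^+,\qquad\hat Z_V^-=\hat Z^+_{V+(1,0)}.\tag{14}$$

Let $\Omega^+$, $\Omega^-$ and $\Omega^0$ be the events that the sum of $s$ over the ring is positive, negative and zero. Drop the constant in $H$. Fixing the ring and using (14), both $\Omega^+$ and $\Omega^-$ have weight at least $e^{-C\beta}2^{-n}\hat Z^+_{Q^\circ}$.

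To bound the weight of $\Omega^0$, consider the bonds of $Q$ with $s_x\ne s_y$. Let $\Gamma$ consist of those whose dual contour is connected to the boundary of $Q$. Let $s^\Gamma$ agree with $s$ on the ring and have only the contours $\Gamma$. Then $s=s^\Gamma$ on the set $F$ formed by the ring and the endpoints of $\Gamma$.

The set $Q\setminus F$ splits, according to $s^\Gamma$, into non-adjacent parts $V^+$ and $V^-$ with pure boundary conditions. By (14),
$$\hat Z^+_{V^+}\hat Z^-_{V^-}\le2^{|F|}\hat Z^+_{Q^\circ},\qquad |F|\le 4n+2|\Gamma|.$$
There are at most $C^{n+m}$ choices of $s^\Gamma$ and of the rim spins with $|\Gamma|=m$.

On $\Omega^0$ we have $|\Gamma|\ge n/4$. Otherwise more than three quarters of the rows and columns would avoid $\Gamma$. They would all carry the same sign in $s^\Gamma$, and their endpoints would form a majority of the ring.

Summing the contour weights $e^{-c\beta m}$ over $m\ge n/4$ gives, for small $T_0$,
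$$\mu(\Omega^0)/\mu(\Omega^\pm)\le e^{C\beta-c\beta n}.$$

The ring has an even number of sites, so the dynamics must enter $\Omega^0$ in order to leave $\Omega^\pm$. Compare with the stationary process. Started from $\mu(\cdot\mid\Omega^\pm)$, the dynamics leaves $\Omega^\pm$ by time $t$ with probability at most $t(n+2)^2e^{C\beta-c\beta n}$. This is below $1/4$ for $n=\lceil C_4(1+T\ln t)\rceil$ with $C_4$ large.

By monotonicity, $s^+(t)\in\Omega^+$ and $s^-(t)\in\Omega^-$ hold together with probability at least $1/2$. In that case some ring site disagrees. By (11),
$$M_s(t)\ge\frac{e^{-Cn^2}}{8n}\ge c\,e^{-C(T\ln t)^2}.$$
This completes the proof of Theorem 1. ∎

## IV. Conclusions

We have shown that the low-temperature relaxation of the two-dimensional DAFF is controlled by $T\ln t$ for all times $t\ge1$, at every dilution and every field below saturation. A stationary process can be coupled between $s^-$ and $s^+$. The uniform magnetisation therefore lies within $2M_s(t)$ of its equilibrium value and obeys the same upper bound.

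The theorem supports the activated picture of [1] but changes its asymptotics. The form (1) can hold at late times only with $d_b=1/2$. Neither the fitted value $1/4$ nor the simple power law corresponding to $d_b=1$ is asymptotically correct. The reason is that a region of $v$ spins has a barrier of at most order $\sqrt v$, and compact regions, although rare, attain this bound. The fit of [1] may still describe a finite range of $T\ln t$.

Our constants and $T_0$ are not explicit. We have not shown that $M_s$ converges to a single scaling function as $T\to0$. Temperatures above $T_0$ and the fractal exponents of typical domains are also not treated.

## References

1. U. Nowak, J. Esser and K. D. Usadel, *Dynamics of domains in diluted antiferromagnets*, arXiv:cond-mat/9604094.
2. S. Fishman and A. Aharony, J. Phys. C **12**, L729 (1979).
3. Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).
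4. M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
5. J. Ding and J. Xia, Invent. Math. **224**, 999 (2021).
6. M. Aizenman, M. Harel and R. Peled, J. Stat. Phys. **180**, 304 (2020).
7. I. Ayuso Ventura, L. Chiarini, T. Helmuth and E. Powell, arXiv:2601.05798.
8. D. Dhar, M. Randeria and J. P. Sethna, Europhys. Lett. **5**, 485 (1988).
9. F. Cesi, C. Maes and F. Martinelli, Commun. Math. Phys. **188**, 135 (1997); **189**, 323 (1997).
10. K. S. Alexander, F. Cesi, L. Chayes, C. Maes and F. Martinelli, J. Stat. Phys. **92**, 337 (1998).
11. A. El Alaoui, R. Eldan, R. Gheissari and A. Piana, arXiv:2311.06171.
12. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
13. M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).
14. R. J. Lipton and R. E. Tarjan, SIAM J. Appl. Math. **36**, 177 (1979).
15. M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).
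16. Y. Peres and P. Winkler, Commun. Math. Phys. **323**, 1007 (2013).
17. R. L. Dobrushin, Funct. Anal. Appl. **2**, 302 (1968).
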